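\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\gc}{\mathrm{gc}}
\newcommand{\stp}{\sigma 2\mathrm{p}}
\newcommand{\tstp}{\mathrm{t}\sigma 2\mathrm{p}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{Admissible ordinals without minimal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerman and Sacks showed in 1972 that there is a minimal pair of $\alpha$-recursively enumerable degrees for most admissible ordinals $\alpha$. The minimal pair problem asks whether there is one for every admissible ordinal.

We show that the answer is no. The least nonprojectible ordinal above $\omega_1^L$ is a counterexample, and there are countable ones as well. More generally, if $\alpha$ is refractory in the sense of Lerman and Sacks and not $\Sigma_2$-admissible, then the following are equivalent:
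\begin{itemize}
\item There is no minimal pair of $\alpha$-r.e.\ degrees.
\item Every $\alpha$-r.e.\ set is $\alpha$-recursive or prompt.
\item For some $\gamma<\alpha$, some $\alpha$-recursive club contains no $t$ such that $L_\zeta\prec_{\Sigma_2}L_t$ for some $\zeta$ with $\gamma<\zeta<t$.
\end{itemize}
The proof adapts the analysis of infinite time Turing machines with long tapes by Carl, Rin and Schlicht.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Two nonzero degrees form a \emph{minimal pair} if $\mathbf 0$ is their only common lower bound. Lachlan \cite{Lac} and Yates \cite{Yat} constructed minimal pairs of recursively enumerable (r.e.) Turing degrees. In $\alpha$-recursion theory, one replaces $\omega$ by an admissible ordinal $\alpha$ and the r.e.\ sets by the $\Sigma_1$-definable subsets of $L_\alpha$. The Friedberg--Muchnik theorem \cite{SS} and the density theorem \cite{Sho76} then remain true for every $\alpha$.

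Minimal pairs have resisted such a generalization. Lerman and Sacks \cite{LS} proved that a minimal pair of $\alpha$-r.e.\ degrees exists unless $\alpha$ is \emph{refractory}, which means that
\[\stp(\alpha)=\gc(\alpha)<\tstp(\alpha).\]
These ordinals are the $\Sigma_2$-projectum, the greatest $\alpha$-cardinal and the tame $\Sigma_2$-projectum (see Section \ref{ss:exceptional}). Shore \cite{Sho78} and Maass \cite{Maa77} treated further cases, which include the $\Sigma_2$-admissible ordinals. To our knowledge, it has remained open since then whether minimal pairs exist for all admissible ordinals. We show that they do not.

\begin{thm}\label{thm:example}
Let $\alpha$ be the least nonprojectible ordinal above $\omega_1^L$. Then any two nonzero $\alpha$-r.e.\ degrees have a nonzero $\alpha$-r.e.\ lower bound. The same conclusion holds for some countable admissible ordinal.
\end{thm}

The method comes from the work of Carl, Rin and Schlicht \cite{CRS} on infinite time Turing machines with tapes of ordinal length. They measure what such a machine can reach by cardinals and elementary substructures of $L$-levels. We use two parts of this analysis. First, the stabilization times of the machine run out at the lower end of a pair $L_\zeta\prec_{\Sigma_2}L_t$ \cite[Lemma 2.3 \& Theorem 2.9]{CRS}. For tapes of length $\omega$, this is due to Welch (see \cite{Wel}). Second, if the tape length is locally uncountable, then a countable set of indices is available as a parameter even when its definition is complicated. Admissibility then bounds a search over all these indices at once \cite[Section 3.4]{CRS}.

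For $\gamma<\alpha$, we accordingly define the set of \emph{looping times}
\[\Loop_\gamma=\{t<\alpha\mid L_\zeta\prec_{\Sigma_2}L_t\text{ for some $\zeta$ with }\gamma<\zeta<t\}.\]
These sets decide the problem for a class of ordinals that we call \emph{exceptional} (Definition \ref{def:exceptional}). The class contains every refractory ordinal that is not $\Sigma_2$-admissible (Lemma \ref{lem:refractory}). Tapes and prompt sets are introduced in Definitions \ref{def:tape} and \ref{def:prompt}.

\begin{thm}\label{thm:main}
Let $\alpha$ be exceptional and $\kappa=\gc(\alpha)$. The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{m:a} There is no minimal pair of $\alpha$-r.e.\ degrees.
\item\label{m:b} Any two nonzero $\alpha$-r.e.\ degrees have a nonzero $\alpha$-r.e.\ lower bound.
\item\label{m:c} Every $\alpha$-r.e.\ set that is not $\alpha$-recursive is prompt.
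\item\label{m:d} Some tape of length $\kappa$ reaches every element of some $\alpha$-recursive club.
\item\label{m:e} For some $\gamma<\alpha$, some $\alpha$-recursive club is disjoint from $\Loop_\gamma$.
\end{enumerate}
\end{thm}

Together with the existence theorems quoted above, this covers every admissible ordinal: $\alpha$ has no minimal pair if and only if it is refractory, is not $\Sigma_2$-admissible, and satisfies \ref{m:e}. Those existence theorems are not used in our proofs.

Promptness goes back to Maass \cite{Maa82}. The implication from \ref{m:c} to \ref{m:b} is an argument of Ambos-Spies, Jockusch, Shore and Soare \cite{AJSS}. The closest analogue of Theorem \ref{thm:example} that we know is due to Chong, Qian, Slaman and Yang \cite{CQSY}. They used prompt sets to show that there is no minimal pair in a model of arithmetic that satisfies $\Sigma_2$-bounding but not $\Sigma_2$-induction. For ordinals, a short $\Sigma_2$-definable cofinal sequence does not suffice, since $\aleph_\omega^L$ has one and is not refractory.

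Section \ref{ss:setting} fixes the notation. In Section \ref{s:tapes}, we obtain a tape from the absence of looping times. Sections \ref{ss:critical}--\ref{ss:lower} use this tape to produce common lower bounds, and Section \ref{ss:pair} constructs a minimal pair in the opposite case. Section \ref{ss:exceptional} contains the proof of Theorem \ref{thm:example}. We rely on the basic theory of admissible sets \cite{Bar} and $\alpha$-recursion \cite{Sac}, and on condensation and uniformization in $L$ \cite{Jen}. No knowledge of infinite time machines is needed.

\subsection{The setting}\label{ss:setting}

Throughout, $\alpha>\omega$ is admissible. A set is \emph{$\alpha$-finite} if it belongs to $L_\alpha$. It is \emph{$\alpha$-r.e.}, \emph{$\alpha$-recursive} or \emph{$\Sigma_2$} if it is respectively $\Sigma_1$-, $\Delta_1$- or $\Sigma_2$-definable over $L_\alpha$ with parameters. An \emph{$\alpha$-cardinal} is a cardinal of $L_\alpha$, and a \emph{club} is a closed unbounded subset of $\alpha$. We fix a parameter-free $\Sigma_1$ enumeration $(\varphi_i)_{i<\alpha}$ of the partial $\alpha$-recursive functions, and write $\langle\cdot,\cdot\rangle$ for G\"odel pairing.

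Sets are identified with their characteristic functions. For $A,D\subseteq\alpha$, we write $D\leq_\alpha A$ if there is an $\alpha$-r.e.\ set $R$ such that for all $\alpha$-finite $K\subseteq\alpha$ and $v<2$,
\[D\text{ is constantly $v$ on }K\iff\exists H,J\,\bigl((K,v,H,J)\in R\wedge H\subseteq A\wedge J\subseteq\alpha\setminus A\bigr).\]
The least degree consists of the $\alpha$-recursive sets.

An ordinal $\sigma<t$ is \emph{$t$-stable} if $L_\sigma\prec_{\Sigma_1}L_t$. We abbreviate $\alpha$-stable to \emph{stable}; this is a $\Pi_1$ property over $L_\alpha$. A limit ordinal $t$ is \emph{nonprojectible} if the $t$-stable ordinals are cofinal in $t$. Such ordinals are admissible. If $\sigma$ is stable, then every nonempty $\alpha$-r.e.\ set with parameters in $L_\sigma$ meets $L_\sigma$. In particular, every $\alpha$-recursive club with parameters in $L_\sigma$ contains $\sigma$.

If $A\subseteq\alpha$ is defined by a $\Sigma_1$-formula $\theta(x,b)$, let
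\[A_s=\{x<s\mid b\in L_s\wedge L_s\models\theta(x,b)\}.\]
This enumeration is continuous at limits, and $A\cap\sigma=A_\sigma$ for all sufficiently large stable $\sigma$. We say that $A$ \emph{changes below $x$ at $u$} if $A_{u+1}\cap x\neq A_u\cap x$.

\emph{Primitive recursive} (p.r.) refers to the set functions of \cite{JK}, with $\omega$ allowed as a constant. The map $s\mapsto L_s$ and satisfaction in $L_s$ are p.r. Each p.r.\ function has a standard $\Sigma_1$ definition that is total in every admissible set containing $\omega$. The p.r.\ functions of a given arity have an enumeration $(f_n)_{n<\omega}$ that is uniformly $\alpha$-recursive on $L_\alpha$.

\begin{defi}\label{def:exceptional}
We call $\alpha$ \emph{exceptional} if it is nonprojectible, there is a greatest $\alpha$-cardinal $\kappa$, and for some $\mu<\alpha$ the following hold:
\begin{enumerate}[label={\upshape(E\arabic*)}]
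\item\label{E1} There is a nondecreasing cofinal $\Sigma_2$ function $g\colon\mu\to\alpha$.
\item\label{E2} Every $\Sigma_2$ subset of $\mu\times\omega$ is $\alpha$-finite.
\item\label{E3} Every $\Sigma_2$ function $F\colon\mu\to\kappa$ has an $\alpha$-finite restriction to some cofinal subset of $\mu$.
\end{enumerate}
\end{defi}

For Theorem \ref{thm:example}, it is enough to keep in mind the case $\mu=\omega$ and $\kappa=\omega_1^L$.

\section{Stabilization times and looping times}\label{s:tapes}

We first record two properties of looping times. Call $t>\omega$ \emph{closed} if the standard definition of each p.r.\ function is total in $L_t$. Each p.r.\ relation is uniformly $\Delta_1$ over such levels.

\begin{lem}\label{lem:loop}
If $\omega<\zeta<t$ and $L_\zeta\prec_{\Sigma_2}L_t$, then $\zeta$ and $t$ are closed, and $\zeta$ is nonprojectible.
\end{lem}
\begin{proof}
Since $\zeta$ is $t$-stable, it is admissible and hence closed. Totality of a p.r.\ function is a $\Pi_2$-statement, so $t$ is closed too. For each $x<\zeta$, the $\Sigma_2$-statement that there is a stable ordinal above $x$ holds in $L_t$, and therefore in $L_\zeta$.
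\end{proof}

For infinite multiplicatively closed $\gamma$, this lemma and \cite[Theorem 2.9]{CRS} show that the least element of $\Loop_\gamma$, if there is one, is the ordinal $\Sigma_\gamma$ of that paper. At this time, all non-halting machines with tape length $\gamma$ have completed a loop, which explains our terminology.

The only information about a machine that we need is when its cells change.

\begin{defi}\label{def:tape}
A \emph{tape of length $\kappa$} is an $\alpha$-recursive set $T\subseteq\kappa\times\alpha$. The \emph{cell} $e<\kappa$ \emph{changes at $u$} if $(e,u)\in T$. For $t\leq\alpha$, let
\[m_t(e)=\sup\{u+1\mid u<t\text{ and $e$ changes at }u\}.\]
The cell $e$ is \emph{at rest at $t$} if $m_t(e)<t$. The tape \emph{reaches} a limit ordinal $t$ if the ordinals $m_t(e)$, for cells $e$ at rest at $t$, are cofinal in $t$.
\end{defi}

The next result is a local form of the submodel characterization. It shows that \ref{m:e} implies \ref{m:d} in Theorem \ref{thm:main}.

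\begin{prop}\label{prop:tape}
Suppose that $\kappa$ is the greatest $\alpha$-cardinal, $\gamma<\alpha$, and $C$ is an $\alpha$-recursive club disjoint from $\Loop_\gamma$. Then some tape of length $\kappa$ reaches every element of some $\alpha$-recursive club.
\end{prop}
\begin{proof}
Fix a limit ordinal $\beta<\alpha$ above $\gamma$ and $\kappa$. Using an $\alpha$-finite bijection, index the cells by the pairs $(n,b)\in\omega\times L_\beta$. The \emph{content} of the cell $(n,b)$ at time $u$ is $f_n(u,b)$ if this belongs to $L_u$, and $\emptyset$ otherwise. Declare that a cell changes at $u$ unless its content is constant on $[u',u]$ for some $u'<u$. This defines a tape.

Let $C_0$ be the set of $t\in C$ such that $t>\beta$, $\omega t=t$, and every nonempty element of $L_t$ is the range of a function in $L_t$ with domain $\kappa$. This is an $\alpha$-recursive club. Fix $t\in C_0$. Call $x$ \emph{named} if it is the content of some cell throughout a final segment of $t$, and let $N$ be the set of named sets. Clearly $L_\beta\subseteq N\subseteq L_t$.

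It suffices to show that $N=L_t$. Indeed, suppose that a nonzero ordinal $x$ is the content of $e$ on $[r,t)$, with $r$ least. Then $x<r$ and $m_t(e)=r+1<t$.

Suppose that $y$ is the unique solution in $L_t$ of a $\Sigma_1$-formula with named parameters. At time $u$, replace the parameters by the current contents of the cells that name them, and look for a unique solution in $L_u$. This is a p.r.\ procedure with a parameter in $L_\beta$, and it returns $y$ for all large $u<t$. So $y\in N$. Since $L_t$ has a parameter-free $\Sigma_1$ Skolem function, it follows that $N\prec_{\Sigma_1}L_t$. Each nonempty $x\in N$ is thus the range of a function on $\kappa$ that lies in $N$. As $\kappa\subseteq N$, the set $N$ is transitive. Hence $N=L_\zeta$ for some $\zeta$ with $\beta\leq\zeta\leq t$.

Assume that $\zeta<t$. Since $t\notin\Loop_\gamma$, there are a $\Pi_1$-formula $\psi$ and $b\in L_\zeta$ such that $L_t\models\psi(y,b)$ holds for some $y$, but for no $y\in L_\zeta$. For $u\leq t$, let $\ell(u)$ be the least $v<u$, if any, such that $L_u\models\psi(y,b)$ for some $y\in L_{v+1}$. Then $\zeta\leq\ell(t)$, and $\ell(u)\leq\ell(t)$ whenever $\ell(t)<u<t$.

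For such $u$, there is a largest $u$-stable ordinal $\leq\ell(t)$, and it is at least $\zeta$. It cannot increase with $u$, so it has an eventual value $\tau\geq\zeta$ below $t$. Then $\tau$ is $t$-stable. For each $y\in L_\tau$, the formula $\psi(y,b)$ fails in $L_t$ and hence already in $L_\tau$. Therefore $\tau\leq\ell(u)\leq\ell(t)$ for all large $u<t$.

It follows that for all large $u<t$, the ordinal $\tau$ is the largest $u$-stable ordinal $\leq\ell(u)$. This description is p.r.\ in $u$ and $b$. Since $b$ is named, so is $\tau$. This contradicts $\tau\geq\zeta$.
\end{proof}

\section{Promptness, minimal pairs and $L$-levels}

A \emph{request} is a pair $(z,s)$ with $z<s<\alpha$. Informally, it asks at stage $s$ for a change below $z$. Fix a uniformly $\alpha$-recursive list $(W_i)_{i<\alpha}$ of all sets of requests that are p.r.\ in a parameter from $L_\alpha$. We call $W_i$ \emph{unbounded} if the first coordinates of its elements are unbounded in $\alpha$.

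\begin{defi}\label{def:prompt}
An $\alpha$-r.e.\ set $A$, with an enumeration as in Section \ref{ss:setting}, is \emph{prompt} if there is an $\alpha$-recursive function $p\colon\alpha\to\alpha$ with the following property. Every unbounded $W_i$ contains a request $(z,s)$ such that $A$ changes below $z$ at some $u\in[s,p(s))$.
\end{defi}

To show that a set is prompt, one would like $p$ to wait until a request is granted. The difficulty is that $p$ must be total. We will find cells for which waiting is safe: either the cell changes again, or some request from the same set $W_i$ is granted.

\subsection{Critical cells}\label{ss:critical}

In this subsection and the next, $\alpha$ is nonprojectible and $A$ is $\alpha$-r.e.\ but not $\alpha$-recursive. We fix a tape of length $\kappa$ that reaches every element of an $\alpha$-recursive club $C_0$. Let $\sigma_*$ be a stable ordinal such that $L_{\sigma_*}$ contains $\kappa$ and the parameters that define $A$, $C_0$, the tape and the list $(W_i)_{i<\alpha}$.

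Every stable $t\geq\sigma_*$ belongs to $C_0$. Moreover, if $e$ is at rest at such a $t$, then
\begin{equation}\label{eq:rest}
m_\alpha(e)=m_t(e),
\end{equation}
since a change at or after $m_t(e)$ would reflect below $t$. So the tape reaches $\alpha$.

\begin{defi}
Let $i<\gamma<\alpha$, $e<\kappa$ and $C\subseteq\alpha$. The following notions are relative to $\gamma$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The index $i$ is \emph{pending for $e$ at $t\leq\alpha$} if there is some $(z,s)\in W_i$ with
\[\max\{\gamma,m_t(e)\}\leq z<s\leq t.\]
\item The pair $(e,i)$ \emph{succeeds for $C$ at $u<\alpha$} if there is some $t\leq u$ such that $i$ is pending for $e$ at $t$, $C\cap(t,u]=\emptyset$, and $A$ changes below $m_t(e)$ at $u$.
\item The cell $e$ is \emph{critical for $C$} if it is at rest at $\alpha$, and for every $i<\gamma$ that is pending for $e$ at $\alpha$, the pair $(e,i)$ succeeds for $C$ at some stage.
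\end{enumerate}
\end{defi}

We now thin out $C_0$ repeatedly. Let $C_0(\gamma)=C_0$. Let $C_{j+1}(\gamma)$ be the set of $t\in C_j(\gamma)$ with the following property:
\begin{quote}
For every cell $e$ at rest at $t$, there is some $i<\gamma$ that is pending for $e$ at $t$ such that $(e,i)$ does not succeed for $C_j(\gamma)$ at any $u<t$.
\end{quote}
All quantifiers here are bounded. By $\Sigma_1$-recursion, the relation $t\in C_j(\gamma)$ is $\alpha$-recursive in $(t,j,\gamma)$, with parameters in $L_{\sigma_*}$.

\begin{lem}\label{lem:omit}
For every $\gamma\geq\sigma_*$, there is some $j<\omega$ such that $C_{j+1}(\gamma)$ omits a stable ordinal above $\gamma$.
\end{lem}
\begin{proof}
Write $C_j=C_j(\gamma)$, and let $\sigma$ be the least stable ordinal above $\gamma$. If a pair $(e,i)$ ever succeeds for $C_j$, then it does so before $\sigma$. Hence for $t\geq\sigma$, the words ``at any $u<t$'' in the definition of $C_{j+1}$ can be replaced by ``at any stage''.

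We first show by induction that each $C_j\setminus\sigma$ is closed in $\alpha$. Let $t<\alpha$ be a limit point of $C_{j+1}\setminus\sigma$, so that $t\in C_j$. Given $e$ at rest at $t$, choose $t'\in C_{j+1}\setminus\sigma$ with $m_t(e)<t'<t$. Then $m_{t'}(e)=m_t(e)$. Some $i<\gamma$ is pending for $e$ at $t'$ such that $(e,i)$ never succeeds for $C_j$. This $i$ is still pending at $t$. Thus $t\in C_{j+1}$.

Next, let $t\in C_{j+1}\setminus\sigma$. We claim:
\begin{equation}\label{eq:quiet}
\text{if $u\geq t$ and $C_j\cap(t,u]=\emptyset$, then $A$ does not change below $t$ at $u$.}
\end{equation}
Otherwise, since the tape reaches $t$, there is a cell $e$ at rest at $t$ such that $A$ changes below $m_t(e)$ at $u$. Then $(e,i)$ succeeds for $C_j$ at $u$ for every $i$ that is pending for $e$ at $t$. This contradicts $t\in C_{j+1}$.

Now assume that every $C_j$ contains all stable ordinals above $\gamma$. Then $C=\bigcap_{j<\omega}C_j\setminus\sigma$ is an $\alpha$-recursive club. For $t\in C$, let $t_j$ be the least element of $C_j$ above $t$. The sequence $(t_j)$ is nondecreasing and bounded by the next stable ordinal. By closure, its supremum $t^+$ is the least element of $C$ above $t$. By \eqref{eq:quiet}, $A$ does not change below $t$ at any $u\in[t,t^+)$.

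Given $t\in C$ and any $u\geq t$, apply this to the largest element of $C\cap[t,u]$. It follows that $A$ does not change below $t$ at $u$. Hence $A\cap t=A_t$ for all $t\in C$. So $A$ is $\alpha$-recursive, a contradiction.
\end{proof}

For $\gamma\geq\sigma_*$, let $j(\gamma)$ be the least $j$ as in Lemma \ref{lem:omit}, and let $C^\gamma=C_{j(\gamma)}(\gamma)$. Then $C^\gamma$ contains every stable ordinal above $\gamma$, so it is unbounded. By the choice of $j(\gamma)$, there is a cell $e$ with the following property:
\begin{enumerate}
\item[$(*)_\gamma$] There is a stable $t>\gamma$ such that $e$ is at rest at $t$, and $(e,i)$ succeeds for $C^\gamma$ before $t$ whenever $i<\gamma$ is pending for $e$ at $t$.
\end{enumerate}

\begin{lem}\label{lem:critical}
Every cell that satisfies $(*)_\gamma$ is critical for $C^\gamma$.
\end{lem}
\begin{proof}
Let $t$ witness $(*)_\gamma$ for $e$. By \eqref{eq:rest}, $m_\alpha(e)=m_t(e)<t$. If $i<\gamma$ is pending for $e$ at $\alpha$, then $W_i$ contains a request $(z,s)$ with $z\geq\max\{\gamma,m_t(e)\}$. By stability, there is one with $s<t$. So $i$ is pending for $e$ at $t$, and $(e,i)$ succeeds.
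\end{proof}

\subsection{Promptness}\label{ss:prompt}

One critical cell takes care of the indices below one ordinal $\gamma$. When $\alpha$ is exceptional, critical cells for cofinally many $\gamma$ can be collected in a single parameter.

\begin{lem}\label{lem:select}
Suppose that $\alpha$ is exceptional and $\kappa=\gc(\alpha)$. There is an $\alpha$-finite family $(d_k,e_k,j_k)_{k\in K}$ with the following properties, where $\gamma_k=m_\alpha(d_k)$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\sigma_*\leq\gamma_k<\alpha$, and $\{\gamma_k\mid k\in K\}$ is unbounded in $\alpha$.
\item $j_k=j(\gamma_k)$, and $e_k$ is critical for $C^{\gamma_k}$ relative to $\gamma_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $g\colon\mu\to\alpha$ as in \ref{E1}. The relation $m_\alpha(d)=\gamma$ on $\kappa\times\alpha$ is $\Sigma_2$, and the tape reaches $\alpha$. By $\Sigma_2$-uniformization \cite{Jen}, there is a $\Sigma_2$ function $k\mapsto d_k$ on $\mu$ with
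\[\max\{g(k),\sigma_*\}\leq\gamma_k:=m_\alpha(d_k)<\alpha.\]
The set of $(k,j)\in\mu\times\omega$ such that $C_{j+1}(\gamma_k)$ omits a stable ordinal above $\gamma_k$ is $\Sigma_2$. It is $\alpha$-finite by \ref{E2}, and hence so is the function $k\mapsto j_k=j(\gamma_k)$.

With this function as a parameter, the relation ``$e$ satisfies $(*)_{\gamma_k}$'' is $\Sigma_2$. Uniformize it by a $\Sigma_2$ function $k\mapsto e_k$. By \ref{E3}, the function $k\mapsto\langle d_k,e_k\rangle$ has an $\alpha$-finite restriction to a cofinal set $K\subseteq\mu$. Then (1) holds since $g$ is nondecreasing and cofinal, and (2) holds by Lemma \ref{lem:critical}.
\end{proof}

\begin{prop}\label{prop:prompt}
Suppose that $\alpha$ is exceptional and $\kappa=\gc(\alpha)$. Then $A$ is prompt.
\end{prop}
\begin{proof}
Fix a family as in Lemma \ref{lem:select}. Let $s<\alpha$ and $k\in K$, and put $\gamma=m_s(d_k)$. For each $i<\gamma$ that is pending for $e_k$ at $s$ relative to $\gamma$, let $q(k,i,s)$ be the least $q>s$ for which one of the following holds:
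\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{w1} The cell $d_k$ changes at some stage in $[s,q)$.
\item\label{w2} The cell $e_k$ changes at some $v\geq s$, and $C_{j_k}(\gamma)$ meets $(v,q)$.
\item\label{w3} Relative to $\gamma$, the pair $(e_k,i)$ succeeds for $C_{j_k}(\gamma)$ at some stage below $q$.
\end{enumerate}

Such a $q$ exists. If \ref{w1} never holds, then $\gamma=\gamma_k$, so $C_{j_k}(\gamma)=C^{\gamma_k}$ is unbounded. If \ref{w2} never holds either, then $m_\alpha(e_k)=m_s(e_k)$, so $i$ is pending for $e_k$ at $\alpha$. Since $e_k$ is critical, \ref{w3} then holds for some $q$.

The relevant pairs $(k,i)$ form an $\alpha$-finite set, uniformly in $s$. Let $p(s)$ be the supremum of the corresponding ordinals $q(k,i,s)$. By admissibility, $p$ is a total $\alpha$-recursive function.

Now suppose that $W_i$ is unbounded. Choose $k\in K$ with $i<\gamma_k$, and work relative to $\gamma_k$. Then $i$ is pending for $e_k$ at $\alpha$, so $(e_k,i)$ succeeds for $C^{\gamma_k}$. Let $u$ be the \emph{least} stage at which it does. There are $t$ and $(z,s)\in W_i$ such that
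\[\max\{\gamma_k,m_t(e_k)\}\leq z<s\leq t\leq u,\qquad C^{\gamma_k}\cap(t,u]=\emptyset,\]
and $A$ changes below $m_t(e_k)$, hence below $z$, at $u$.

These inequalities give $m_s(d_k)=\gamma_k$ and $m_s(e_k)=m_t(e_k)$. So $i$ is pending for $e_k$ at $s$, and $q=q(k,i,s)$ is defined. We check that $q>u$. Condition \ref{w1} never holds, since $s>\gamma_k$. In \ref{w2} we must have $v\geq t$, so every element of $C^{\gamma_k}$ above $v$ is above $u$. In \ref{w3}, we have $q>u$ by the minimality of $u$. Hence $u\in[s,p(s))$, as required.
\end{proof}

\subsection{Common lower bounds}\label{ss:lower}

We include the following adaptation of the argument from \cite{AJSS} for completeness.

\begin{lem}\label{lem:lower}
Suppose that $\alpha$ is nonprojectible, $A$ and $B$ are $\alpha$-r.e., $A$ is prompt, and $B$ is not $\alpha$-recursive. Then there is an $\alpha$-r.e.\ set $D\leq_\alpha A,B$ that is not $\alpha$-recursive.
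\end{lem}
\begin{proof}
Let $p$ witness that $A$ is prompt. Let $V_i$ be the set of requests $(z,s)$ such that $z=\langle i,y\rangle$ for some $y$, $L_s\models\varphi_i(z)=0$, and $B$ changes below $z$ at $s$. Each $V_i$ occurs in the list $(W_l)_{l<\alpha}$. Put $z$ into $D$ if there are $i$ and $s$ such that $(z,s)\in V_i$ and $A$ changes below $z$ at some $u\in[s,p(s))$.

Let $X$ be $A$ or $B$, and let $\beta<\alpha$. Since $\alpha$ is nonprojectible, there is some $r<\alpha$ with $X\cap\beta=X_r\cap\beta$. This equation says that the $\alpha$-finite set $\beta\setminus X_r$ is disjoint from $X$. When it holds, every $s$ that witnesses $z\in D$ for some $z<\beta$ is below $r$. So $D\cap\beta$ is $\alpha$-finite and can be computed from $\beta$ and $r$. Hence $D\leq_\alpha X$.

Suppose that $D=\varphi_i$. If $z=\langle i,y\rangle$ were in $D$, then $\varphi_i(z)=0$ by the definition of $D$, which is absurd. So $z\notin D$ and $\varphi_i(z)=0$ for all such $z$. Let $s(z)$ be the least $s>z$ with $L_s\models\varphi_i(z)=0$. If $V_i$ were not unbounded, then $B\cap z=B_{s(z)}\cap z$ for all large $z$ of this form, and $B$ would be $\alpha$-recursive. So $V_i$ is unbounded. By promptness, some $\langle i,y\rangle$ belongs to $D$, a contradiction.
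\end{proof}

\subsection{Minimal pairs from looping times}\label{ss:pair}

We turn to the converse. As in \cite{Lac,Yat}, we preserve one side of an agreeing pair of computations until the other side has recovered. We enumerate only at looping times, where recovery follows from $\Sigma_2$-elementarity.

\begin{prop}\label{prop:pair}
Suppose that $\alpha$ is nonprojectible and that for each $\gamma<\alpha$, the set $\Loop_\gamma$ meets every $\alpha$-recursive club. Then there is a minimal pair of $\alpha$-r.e.\ degrees.
\end{prop}
\begin{proof}
We enumerate sets $A^0$ and $A^1$. For $h<2$, requirement $j=2i+h$ asks that $A^h\neq\varphi_i$. It \emph{needs attention at $t$} if it has not acted before $t$ and there is some $\zeta$ with
\[\max\{\omega,j\}<\zeta<t,\qquad L_\zeta\prec_{\Sigma_2}L_t,\qquad L_t\models\varphi_i(\zeta+j)=0.\]
The least $j$ that needs attention, if any, \emph{acts} at $t$. It takes the least such $\zeta$, denoted $\zeta_t$, and puts $\zeta_t+j$ into $A^h$. In this proof, $A^h_s$ is the set of ordinals put into $A^h$ before stage $s$.

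The construction is p.r.\ without parameters, and action stages are closed by Lemma \ref{lem:loop}. Each requirement acts at most once, so the stage at which $j$ acts is $\Sigma_1$-definable from $j$ in all later closed levels. This has two consequences.
\begin{enumerate}[label={\upshape(\Alph*)}]
\item\label{fA} If $\sigma$ is stable and $j$ acts at $t\geq\sigma$, then $\sigma\leq j<\zeta_t$.
\item\label{fB} If $t<t'$ are action stages and $\zeta_{t'}\leq t$, then $\zeta_{t'}<\zeta_t$.
\end{enumerate}
For \ref{fB}, let $j$ act at $t$. If $j<\zeta_{t'}$, then $t<\zeta_{t'}$ by elementarity. So $\zeta_{t'}\leq j<\zeta_t$.

\medskip
\noindent\emph{Neither set is $\alpha$-recursive.}
Suppose that $A^h=\varphi_i$, and let $j=2i+h$. Then $j$ never acts. An ordinal $\zeta+j$ with $\zeta$ additively closed and $j<\zeta$ determines $j$, so no other requirement enumerates it. Hence $\varphi_i(\zeta+j)=0$ for all such $\zeta$.

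Fix a stable $\sigma>j$. The limit ordinals $t>i$ such that $\varphi_i$ is total in $L_t$ form an $\alpha$-recursive club. Choose $t\in\Loop_\sigma$ in this club. Then $j$ needs attention at $t$, so some $j'\leq j$ acts at $t$. This contradicts \ref{fA}.

\medskip
\noindent\emph{Every $D\leq_\alpha A^0,A^1$ is $\alpha$-recursive.}
Let $R^h$ witness $D\leq_\alpha A^h$, and let $b$ be a parameter for $\Sigma_1$ definitions of $R^0$ and $R^1$. An \emph{$h$-computation for $x$} is a tuple $(v,H,J,w)$ such that $w$ witnesses $(\{x\},v,H,J)\in R^h$. For $s\leq\alpha$, let $\Phi^h_s(x)$ be the value $v$ of the $<_L$-least such tuple in $L_s$ with $H\subseteq A^h_s$ and $J\subseteq\alpha\setminus A^h_s$, if there is one. Then $\Phi^h_\alpha(x)=D(x)$, and
\begin{equation}\label{eq:use}
\text{if $\Phi^h_s(x)=v$, $s\leq s'$ and $A^h_{s'}\cap s=A^h_s\cap s$, then $\Phi^h_{s'}(x)=v$.}
\end{equation}

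Say that $s$ \emph{agrees on $x$} if $\Phi^0_s(x)$ and $\Phi^1_s(x)$ are defined and equal. Call a closed $t\leq\alpha$ \emph{good} if $b\in L_t$ and for each $x<t$, cofinally many successor ordinals $s<t$ agree on $x$. The last condition is uniformly $\Pi_2$ over $L_t$ in the parameter $b$. Each $A^h\cap r$ with $r<\alpha$ is enumerated by some stage below $\alpha$, so $\alpha$ is good. Fix a stable $\sigma$ with $b\in L_\sigma$. All stable ordinals $\geq\sigma$ are good as well.

\medskip
\noindent\emph{Claim 1. If $t<\alpha$ is good, then $t$ agrees on every $x<t$.}

We first find $r<t$ such that $b,x\in L_r$ and $\zeta_u>r$ for all action stages $u\in[r,t)$. Take $r_0<t$ with $b,x\in L_{r_0}$. If there is no action stage in $[r_0,t)$, let $r=r_0$. Otherwise choose an action stage $u_0$ in this interval with $\zeta_{u_0}$ least. Then $r=u_0+1$ works by \ref{fB}, since each $\zeta_u$ is a limit ordinal.

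Let $s<t$ be the least successor ordinal $\geq r$ that agrees on $x$. Any action stage $u\in[s,t)$ is above $s$, and $s$ is $\Sigma_1$-definable in $L_u$ from $r,b,x\in L_{\zeta_u}$. So $s<\zeta_u$. Thus nothing below $s$ is enumerated during $[s,t)$, and Claim 1 follows from \eqref{eq:use}.

\medskip
\noindent\emph{Claim 2. If $t$ is good, $\sigma\leq t<\alpha$ and $x<t$, then $\Phi^0_t(x)=D(x)$.}

Let $t_0=t$. Given $t_n$, let $t_{n+1}$ be the least action stage $u>t_n$ with $\zeta_u<t_n$, if there is one. By \ref{fB}, $\zeta_{t_1}>\zeta_{t_2}>\cdots$, so the sequence is finite.

Every $t_n$ is good. Indeed, suppose that $t_n$ is good and let $\zeta=\zeta_{t_{n+1}}$. Then $\sigma<\zeta<t_n<t_{n+1}$ by \ref{fA}. Since $L_\zeta\prec_{\Sigma_1}L_{t_n}$, the ordinal $\zeta$ is good. Since $L_\zeta\prec_{\Sigma_2}L_{t_{n+1}}$, so is $t_{n+1}$.

By Claim 1, there is a common value $v_n=\Phi^0_{t_n}(x)=\Phi^1_{t_n}(x)$. For each $n$, choose $h$ such that nothing enters $A^h$ at stage $t_n$. If $t_{n+1}$ exists, then $A^h_{t_{n+1}}\cap t_n=A^h_{t_n}\cap t_n$, so $v_{n+1}=v_n$ by \eqref{eq:use}. If it does not, then $A^h\cap t_n=A^h_{t_n}\cap t_n$, so $D(x)=v_n$. This proves Claim 2.

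\medskip
To compute $D(x)$, search for a good admissible $t$ with $\max\{\sigma,x\}<t<\alpha$, and output $\Phi^0_t(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:tape} shows that \ref{m:e} implies \ref{m:d}. Proposition \ref{prop:prompt} shows that \ref{m:d} implies \ref{m:c}, and Lemma \ref{lem:lower} that \ref{m:c} implies \ref{m:b}. Clearly \ref{m:b} implies \ref{m:a}. Finally, \ref{m:a} implies \ref{m:e} by Proposition \ref{prop:pair}.
\end{proof}

\subsection{Exceptional ordinals}\label{ss:exceptional}

It remains to see which ordinals Theorem \ref{thm:main} applies to.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\kappa=\omega_1^L$, and let $\alpha$ be the least nonprojectible ordinal above $\kappa$. By condensation, every $\alpha$-cardinal above $\omega$ is nonprojectible. So $\kappa$ is the greatest $\alpha$-cardinal.

Let $g(0)<g(1)<\cdots$ be the first $\omega$ stable ordinals above $\kappa$. Their supremum is nonprojectible, so it equals $\alpha$. The function $g$ is $\Sigma_2$, since $\sigma=g(n)$ holds exactly if $\sigma>\kappa$ is stable and there are precisely $n$ many $\sigma$-stable ordinals above $\kappa$. This gives \ref{E1} with $\mu=\omega$. All constructible subsets of $\omega\times\omega$ and all constructible functions from $\omega$ to $\kappa$ belong to $L_\kappa$. This gives \ref{E2} and \ref{E3}, so $\alpha$ is exceptional.

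By Lemma \ref{lem:loop} and the minimality of $\alpha$, we have $\Loop_\kappa=\emptyset$. Thus \ref{m:e} of Theorem \ref{thm:main} holds, and hence so does \ref{m:b}.

Using a universal $\Sigma_1$-formula, \ref{m:b} can be expressed by a first-order sentence over $L_\alpha$. It therefore holds for the countable admissible $\bar\alpha$ such that $L_{\bar\alpha}$ is the transitive collapse of a countable elementary substructure of $L_\alpha$.
\end{proof}

The other side of the dichotomy occurs as well.

\begin{obs}
There is an exceptional $\alpha$ with $\mu=\omega$ and $\gc(\alpha)=\omega_1^L$ that has a minimal pair of $\alpha$-r.e.\ degrees.
\end{obs}
\begin{proof}
Work in $L$. Let $t_0=\omega_1$. Let $t_{n+1}$ be the least $\omega_2$-stable $t$ such that $L_\zeta\prec_{\Sigma_2}L_t$ for some $\zeta\in(t_n,t)$. It exists because $L_\xi\prec L_{\omega_2}$ for unboundedly many $\xi<\omega_2$. Put $\alpha=\sup_n t_n$.

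Then $L_\alpha\prec_{\Sigma_1}L_{\omega_2}$, so $\gc(\alpha)=\omega_1$, and the stable ordinals are the $\omega_2$-stable ordinals below $\alpha$. For stable $t$, one can read off from $L_t$ whether $t=t_n$. So $n\mapsto t_n$ is $\Sigma_2$, and $\alpha$ is exceptional as in the previous proof. Each $\alpha$-recursive club and each $\Loop_\gamma$ contains all but finitely many $t_n$. Hence Proposition \ref{prop:pair} applies.
\end{proof}

We finally compare our hypothesis with that of Lerman and Sacks. We use the following standard facts \cite{Bar,Jen,Sac}. Every $\Sigma_2$ subset of an ordinal below $\stp(\alpha)$ is $\alpha$-finite. A function from an ordinal $\leq\alpha$ to $\alpha$ is $\Sigma_2$ if and only if it has an $\alpha$-recursive approximation that is eventually correct at each argument. It is \emph{tame} if some such approximation is eventually correct on each proper initial segment of the domain, and $\tstp(\alpha)$ is the least domain of a tame function onto $\alpha$. The $\Sigma_1$-projectum $\alpha^*$ satisfies $\tstp(\alpha)\leq\alpha^*$. It is an $\alpha$-cardinal unless $\alpha^*=\alpha$, in which case $\alpha$ is nonprojectible.

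\begin{lem}\label{lem:refractory}
If $\alpha$ is refractory and not $\Sigma_2$-admissible, then $\alpha$ is exceptional.
\end{lem}
\begin{proof}
Let $\kappa=\gc(\alpha)=\stp(\alpha)$. Since $\kappa<\tstp(\alpha)\leq\alpha^*$, the ordinal $\alpha$ is nonprojectible.

Let $\mu<\alpha$ be least such that there is a cofinal $\Sigma_2$ function $g\colon\mu\to\alpha$. Every $\Sigma_2$ function on $\mu$ is tame, since the stage at which its approximation settles at $k$ is a $\Sigma_2$ function of $k$, and so is bounded on each proper initial segment of $\mu$. We may therefore replace $g$ by $k\mapsto\sup_{l\leq k}g(l)$. This gives \ref{E1}. By minimality, $\mu$ is a regular $\alpha$-cardinal, so $\mu\leq\kappa$.

We claim that if $F\colon\mu\to\kappa$ is $\Sigma_2$ and cofinal, then $F\rest k_0$ is cofinal for some $k_0<\mu$. Suppose not. For $\xi<\kappa$, let $k(\xi)$ be the least $k$ with $F(k)>\xi$. These values are cofinal in $\mu$. Let $\pi_\beta$ be the $<_L$-least surjection from $\kappa$ onto $\beta+1$, and define
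\[G(\langle\xi,\eta\rangle)=\pi_{g(k(\xi))}(\eta)\qquad(\xi,\eta<\kappa).\]
Then $G$ maps $\kappa$ onto $\alpha$. It is tame, because $G\rest\xi$ is computed from the restrictions of $F$ and $g$ to $k(\xi)+1$. This contradicts $\kappa<\tstp(\alpha)$ and proves the claim.

If $\mu=\kappa$, the identity would contradict the claim. So $\mu<\kappa$. Hence for each $\xi<\kappa$, every $\Sigma_2$ subset of $\mu\times\xi$ is $\alpha$-finite. This gives \ref{E2}, and it gives \ref{E3} for bounded $F$.

If $F$ is cofinal, take $k_0$ as in the claim. The set $\{(k,l)\in\mu\times k_0\mid F(k)\leq F(l)\}$ is $\alpha$-finite and projects onto $\mu$. Since $\mu$ is regular in $L_\alpha$, there is some $l<k_0$ such that $K=\{k<\mu\mid F(k)\leq F(l)\}$ is cofinal in $\mu$. Then $F\rest K$ is a $\Sigma_2$ subset of $\mu\times(F(l)+1)$, so it is $\alpha$-finite.
\end{proof}

\section{Open questions}

Theorem \ref{thm:main} concerns infima that are equal to $\mathbf 0$. We do not know what happens higher up.

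\begin{qu}
Let $\alpha$ be the least nonprojectible ordinal above $\omega_1^L$. Are there two incomparable $\alpha$-r.e.\ degrees that have an infimum?
\end{qu}

The absence of minimal pairs might also simplify the first-order theory.

\begin{qu}
For the same $\alpha$, is the theory of the $\alpha$-r.e.\ degrees decidable?
\end{qu}

\end{document}
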